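\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\embdim}{emb\,dim}
\DeclareMathOperator{\depth}{depth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Subset sums and quadratic tangent cones]{Subset sums and the Cohen-Macaulay property for quadratic tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stamate described the $5$-generated numerical semigroups whose tangent cone is defined by quadrics and is not Cohen-Macaulay.
We give a short, self-contained proof of this classification. In place of a case analysis, we show that the subset sums of three of the generators
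form a complete system of residues modulo the multiplicity.
The proof also shows that one parameter in the original statement must be allowed to vanish.
This adds infinitely many semigroups to the list, among them $\langle 8,10,11,12,25\rangle$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a numerical semigroup, that is, an additive submonoid of $\NN$ with finite complement, and let $a_1<\dots<a_n$ be its minimal generators.
The number $n=\embdim(H)$ is the embedding dimension of $H$, and $a_1$ is its multiplicity.

Fix any field $K$. The ring $K[H]=K[t^h:h\in H]$ has the maximal ideal $\mm=(t^h:0\neq h\in H)$, and its tangent cone is the one-dimensional standard graded algebra
$$
R=\gr_\mm K[H]=\bigoplus_{k\geq 0}\mm^k/\mm^{k+1}.
$$
We write $R=S/I_H^*$, where $S=K[x_1,\dots,x_n]$ and $x_i$ is sent to the class of $t^{a_i}$ in $\mm/\mm^2$.
Following Herzog and Stamate \cite{HS}, we call $H$ quadratic if $I_H^*$ is generated by quadrics, and $G$-quadratic if, in suitable coordinates, $I_H^*$ has a Gr\"obner basis of quadrics.

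Arithmetic criteria for $R$ to be Cohen-Macaulay go back to Herzog \cite{He} and Garcia \cite{Ga}.
The multiplicity of quadratic semigroups was bounded in \cite{HS} and later by Sammartano \cite{Sa}.
In \cite[Proposition 1.5]{St} Stamate showed that $R$ is Cohen-Macaulay when $H$ is quadratic and $n<5$.
The main result of that paper, \cite[Theorem 1.8]{St}, lists the exceptions for $n=5$ in two families with parameters $u,u',u''$, and states that all of them are $G$-quadratic.

The proof in \cite{St}, the only one we know of, starts from the Herzog-Garcia criterion and the bound $4<a_1<16$, and derives the equation
$$
a_1+a_5=a_2+a_3+a_4.
$$
It then branches on the coefficients in expressions for $2a_2$, $2a_3$, $2a_4$ and on the value of $a_1$, until six sets of generators remain.
The converse relies on results about gluings and on a lemma of Conca.

In Theorem \ref{thm:main} we prove the classification without this branching and without any of the quoted results.
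We start from the same equation, and show that every element of $H$ other than $a_5$ is a multiple of $a_1$ plus a subset sum of $a_2,a_3,a_4$.
The eight subset sums are incongruent modulo $a_1$, so $a_1=8$.
Evaluating a product at three roots of unity then gives the $2$-adic valuations of $a_2,a_3,a_4$, and the formulas for the generators follow.
For the converse, the same subset sums yield a quadratic Gr\"obner basis.

Our statement differs from \cite[Theorem 1.8]{St} in one place. There $u''$ is positive in both families, whereas in the second family the value $u''=0$ must be included;
see Example \ref{ex:missing} and Remark \ref{rem:missing}.
The application to Koszul algebras in \cite[Theorem 2.4]{St}, which we do not reprove, uses only that the exceptions are $G$-quadratic, so it is not affected.

The use of roots of unity is standard for factorizations of cyclic groups, see Coven and Meyerowitz \cite[Lemma 1.3]{CM}.
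The subset sums that we meet form a rectangular Ap\'ery set of $\langle a_1,\dots,a_4\rangle$, a notion studied by D'Anna, Micale and Sammartano \cite{DMS}.
Other borrowed ideas are credited where they occur.

\section{The Cohen-Macaulay condition}

In this section we treat the case $n<5$, construct the exceptions for $n=5$, and state the classification.

Set $M=H\setminus\{0\}$. For $h\in H$ let $\ord(h)$ be the largest number of elements of $M$ that add up to $h$, with $\ord(0)=0$.
A factorization of $h$ is an expression $h=\sum\nu_ia_i$ with $\nu_i\in\NN$. It is called longest if its length $\sum \nu_i$ equals $\ord(h)$.

The ideal $\mm^k$ is spanned by the $t^h$ with $\ord(h)\geq k$. Hence $R=\bigoplus_{h\in H}K\tau_h$, where $\tau_h$ is the nonzero class of $t^h$ in degree $\ord(h)$.
Give $x_i$ the weight $a_i$. The surjection $S\to R$ sends a monomial of degree $k$ and weight $h$ to
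\begin{equation}
\label{eq:rule}
\tau_h \ \text{ if } k=\ord(h), \qquad 0\ \text{ if } k<\ord(h).
\end{equation}
In particular, its kernel is homogeneous with respect to weight. This description holds equally for any list of nonzero generators of $H$, minimal or not.

Part (i) of the first lemma is a form of \cite[Lemma 1.6(b)]{HS}, and the idea of part (ii) appears in the proof of \cite[Theorem 1.9]{HS}. We prove both.

\begin{Lemma}
\label{lemma:double}
Let $H$ be quadratic.
\begin{enumerate}
\item[(i)] For each $i\geq 2$ there is $j<i$ with $2a_i-a_j\in M$.
\item[(ii)] Every $h\in H$ has a longest factorization in which each of $a_2,\dots,a_n$ occurs at most once.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose that $x_i^2$ is the only monomial of weight $2a_i$. Then it is nonzero in $R$, so it occurs in no element of $I_H^*$.
As $I_H^*$ is generated by quadrics, it vanishes at the $i$-th coordinate point.
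But $x_i^{a_1}\in I_H^*$ by \eqref{eq:rule}, since $\ord(a_1a_i)\geq a_i>a_1$.

Hence $2a_i$ has a factorization other than $a_i+a_i$. By the minimality of the generators, it has at least two terms and does not contain $a_i$.
Its smallest term is the required $a_j$.

(ii) Choose a longest factorization with $(\nu_1,\dots,\nu_n)$ lexicographically largest.
If $\nu_i\geq 2$ for some $i\geq 2$, use (i) to replace $a_i+a_i$ by $a_j$ plus a factorization of $2a_i-a_j$.
The length does not drop and the vector increases lexicographically, a contradiction.
\end{proof}

The next result combines \cite[Proposition 1.5]{St} with the opening step of \cite[Section 3]{St}.
Its proof takes from \cite{He} and \cite{Ga} the idea of testing whether $x_1$ is regular.

\begin{Proposition}
\label{prop:relation}
Let $H$ be quadratic with $n\leq 5$. If $R$ is not Cohen-Macaulay, then $n=5$ and
\begin{equation}
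\label{eq:sum}
a_1+a_5=a_2+a_3+a_4.
\end{equation}
\end{Proposition}

\begin{proof}
Since $\dim R=1$, the element $x_1$ is a zerodivisor on $R$. Now $x_1\tau_s=\tau_{s+a_1}$ whenever $\ord(s+a_1)=\ord(s)+1$, so there is $s\in H$ with
$$
\ord(s+a_1)\geq\ord(s)+2.
$$
Take the smallest such $s$. It is not a multiple of $a_1$, because $\ord(ra_1)=r$ for all $r\in\NN$. Hence $s-a_k\in H$ for some $k\geq 2$.

No longest factorization of $s+a_1$ contains $a_1$, as otherwise $\ord(s)\geq\ord(s+a_1)-1$. So Lemma \ref{lemma:double}(ii) gives a set $A\subseteq\{2,\dots,n\}$ with
$$
s+a_1=\sum_{i\in A}a_i,\qquad |A|\geq\ord(s)+2\geq 3.
$$
If $k\in A$, then $\ord(s-a_k+a_1)\geq|A|-1\geq\ord(s-a_k)+2$, against the choice of $s$. Thus $k\notin A$.
This forces $n=5$, $|A|=3$ and $\ord(s)=1$, whence $s=a_k$.
Finally, $a_k=\sum_{i\in A}a_i-a_1$ exceeds every $a_i$ with $i\in A$, so $k=5$.
\end{proof}

The following substitution is carried out for explicit generators in the proof of \cite[Proposition 1.7]{St}.
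It needs no formulas for the generators, and this lets us use it in both directions of the classification.

\begin{Lemma}
\label{lemma:chain}
Let $g_1,\dots,g_4\in M$ and $f=g_2+g_3+g_4-g_1$. Assume that for each $i\in\{2,3,4\}$ there is $j<i$ with $2g_i-g_j\in M$.
Then $f+g_i$ is a sum of three elements of $M$, for $1\leq i\leq 4$.
\end{Lemma}

\begin{proof}
Write $f+g_i+g_1$ as $g_2+g_3+g_4$ plus the extra term $g_i$.
If $i>1$, replace the two copies of $g_i$ by $2g_i-g_j$ and $g_j$, and regard this $g_j$ as the new extra term.
The terms of index below $i$ are untouched, so the step can be repeated until the extra term is $g_1$. Now cancel $g_1$.
\end{proof}

We next construct the exceptions, treating the two families together.

\begin{Proposition}
\label{prop:construction}
Let $u\geq 1$, $u'\geq 3$, $u''\geq 0$ and $\varepsilon\in\{0,1\}$ be integers, with $u'$ odd and $u''+\varepsilon\geq 1$. Define $b,c,d,f$ by
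\begin{equation}
\label{eq:system}
2b=8u',\qquad 2c=8u+b,\qquad 2d=8u''+\varepsilon b+c,\qquad f=b+c+d-8.
\end{equation}
Then $H=\langle 8,b,c,d,f\rangle$ has embedding dimension $5$, the ideal $I_H^*$ has a quadratic Gr\"obner basis, and $R$ is not Cohen-Macaulay.
\end{Proposition}

\begin{proof}
By \eqref{eq:system} we have $b\equiv 4\pmod 8$, $c\equiv 2\pmod 4$, and $d$ is odd.
Reducing modulo $2$, $4$ and $8$ in turn, we see that the eight subset sums of $b,c,d$ are incongruent modulo $8$.

In this proof $x_1,\dots,x_5$ have the weights $8,b,c,d,f$, and $J$ is the kernel of $K[x_1,\dots,x_5]\to R$. By \eqref{eq:rule} and \eqref{eq:system}, the lowest degree parts of
$$
x_2^2-x_1^{u'},\qquad x_3^2-x_1^{u}x_2,\qquad x_4^2-x_1^{u''}x_2^{\varepsilon}x_3
$$
lie in $J$. They are quadrics, with leading monomials $x_2^2,x_3^2,x_4^2$ in the lexicographic order given by $x_5>\dots>x_1$.
Since $2b-8$, $2c-b$ and $2d-c$ lie in $M$, Lemma \ref{lemma:chain} applies to $8,b,c,d$ and shows that $x_ix_5\in J$ for $i\leq 4$.
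Also $x_5^2\in J$, because $2f=8(u'-2)+2c+2d$.

The monomials divisible by no leading monomial of these eight quadrics are
$$
x_5\qquad\text{and}\qquad x_1^kx_2^\alpha x_3^\beta x_4^\gamma\quad\text{with } k\geq 0,\ \alpha,\beta,\gamma\in\{0,1\}.
$$
They span $R$, by the division algorithm. Their weights are distinct, since the subset sums are incongruent and $f$ is congruent to $b+c+d$ but smaller.
As $R$ is nonzero in every weight $h\in H$, none of these monomials vanishes in $R$, and so they form a basis.

It follows that the eight quadrics are a Gr\"obner basis of $J$. In particular $\dim_K\mm/\mm^2=5$, so $\embdim(H)=5$ and $J=I_H^*$ up to the order of the variables.
The nonzero element $x_5$ of $R$ is killed by all the variables, hence $\depth R=0$.
\end{proof}

\begin{Example}
\label{ex:missing}
The values $u=1$, $u'=3$, $u''=0$, $\varepsilon=1$ give $H=\langle 8,12,10,11,25\rangle$. With the variables in this order,
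$$
I_H^*=(x_2^2,\ x_3^2-x_1x_2,\ x_4^2-x_2x_3)+x_5(x_1,\dots,x_5).
$$
The failure of the Cohen-Macaulay property comes from $8+25=10+11+12$.
\end{Example}

We can now state the classification. The generators in (i) and (ii) are not necessarily listed in increasing order.

\begin{Theorem}
\label{thm:main}
Let $H$ be a quadratic numerical semigroup of embedding dimension $n\leq 5$. Then $\gr_\mm K[H]$ fails to be Cohen-Macaulay if and only if,
for some integers $u,u',u''$ with $u\geq 1$ and $u'\geq 3$ odd, one of the following holds:
\begin{enumerate}
\item[(i)] $H=\langle 8,\ 4u',\ 4u+2u',\ 4u''+2u+u',\ 6u+7u'+4u''-8\rangle$ and $u''\geq 1$;
\item[(ii)] $H=\langle 8,\ 4u',\ 4u+2u',\ 4u''+2u+3u',\ 6u+9u'+4u''-8\rangle$ and $u''\geq 0$.
\end{enumerate}
Moreover, every semigroup as in {\em (i)} or {\em (ii)} has embedding dimension $5$ and is $G$-quadratic.
\end{Theorem}

\begin{proof}
Solving \eqref{eq:system} gives
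$$
b=4u',\qquad c=4u+2u',\qquad d=4u''+2u+(1+2\varepsilon)u',
$$
and $f=6u+(7+2\varepsilon)u'+4u''-8$. So (i) and (ii) are the semigroups of Proposition \ref{prop:construction} for $\varepsilon=0$ and $\varepsilon=1$.
This proves the ``if'' part and the last assertion. The ``only if'' part is the subject of Section \ref{sec:short}.
\end{proof}

\begin{Remark}
\label{rem:missing}
The parameters are determined by $H$. Indeed, $b$ is the only minimal generator congruent to $4$ modulo $8$, $c$ is the only one congruent to $2$ modulo $4$, and $d$ is the smaller odd one.
Then \eqref{eq:system} determines $u'$ and $u$, the residue of $2d-c$ modulo $8$ determines $\varepsilon$, and $u''$ follows.

Hence none of the infinitely many semigroups in (ii) with $u''=0$ is on the list in \cite[Theorem 1.8]{St}.
They do arise in the case analysis of \cite[Section 3]{St}, in the last of the six solutions, where the coefficient of $a_1$ in the expression for $2a_3$ may be zero.
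\end{Remark}

\section{A short proof}
\label{sec:short}

It remains to show that a quadratic semigroup $H$ with $n\leq 5$, for which $R$ is not Cohen-Macaulay, is one of those in Proposition \ref{prop:construction}.
By Proposition \ref{prop:relation} we have $n=5$, and \eqref{eq:sum} holds. For $A\subseteq\{2,3,4\}$ put $\sigma_A=\sum_{i\in A}a_i$.

\subsection{The elements of $H$}
By Lemma \ref{lemma:double}(i) and \eqref{eq:sum}, Lemma \ref{lemma:chain} applies to $a_1,\dots,a_4$ with $f=a_5$.
Thus $\ord(a_5+a_i)\geq 3$ for $i\leq 4$, and no longest factorization contains both $a_5$ and another generator.
Lemma \ref{lemma:double}(ii) now shows that every $h\in H\setminus\{a_5\}$ has the form
\begin{equation}
\label{eq:normal}
h=ka_1+\sigma_A\qquad\text{with } k\geq 0 \text{ and } A\subseteq\{2,3,4\}.
\end{equation}

\subsection{The multiplicity}
Since $H$ contains all large integers, \eqref{eq:normal} shows that the $\sigma_A$ represent every residue class modulo $a_1$.
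Suppose that two of them are congruent, say $\sigma_A=\sigma_B+ka_1$ with $A\neq B$ and $k\geq 0$. After cancelling, we may assume that $A$ and $B$ are disjoint.
If $k=0$, both are nonempty, so one of them is a singleton and the corresponding generator is redundant. If $k\geq 1$, then \eqref{eq:sum} gives
$$
a_5=\sigma_{\{2,3,4\}\setminus A}+\sigma_B+(k-1)a_1,
$$
and $a_5$ is redundant. Therefore the eight sums $\sigma_A$ form a complete system of residues modulo $a_1$, and $a_1=8$.

\subsection{The other generators}
For every complex number $\zeta\neq 1$ with $\zeta^8=1$ we obtain
$$
(1+\zeta^{a_2})(1+\zeta^{a_3})(1+\zeta^{a_4})=\sum_A\zeta^{\sigma_A}=1+\zeta+\dots+\zeta^7=0.
$$
Taking $\zeta$ of order $8$, $4$ and $2$, we find among $a_2,a_3,a_4$ a number $b\equiv 4\pmod 8$, a number $c\equiv 2\pmod 4$, and an odd number $d$.
These conditions exclude one another, so $\{b,c,d\}=\{a_2,a_3,a_4\}$. As $b>8$, we have $b=4u'$ with $u'\geq 3$ odd.

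The only subset sum congruent to $4$ modulo $8$ is $b$, and the only ones congruent to $2$ modulo $4$ are $c$ and $b+c$.
Neither $2c$ nor $2d$ equals the minimal generator $a_5$, so \eqref{eq:normal} gives
$$
2c=8u+b,\qquad 2d=8u''+\varepsilon b+c
$$
with $u,u''\geq 0$ and $\varepsilon\in\{0,1\}$. Since $b$ and $c$ are minimal generators, $u\geq 1$ and $u''+\varepsilon\geq 1$.
Together with $a_5=b+c+d-8$, these are the equations \eqref{eq:system}, and Theorem \ref{thm:main} follows. \qed

\end{document}
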